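\documentclass[pre,preprint]{revtex4}
\usepackage{amsmath,amssymb,bm}

\begin{document}

\title{Distribution of the internal energy of a granular gas in steady uniform shear flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The total internal energy of a dilute sheared gas of $N$ inelastic hard disks or spheres is studied from the $N$-particle master equation, without closure approximations. In the quasi-elastic limit, and for every $N$, the energy is shown to obey a nonlinear Langevin equation. Its steady distribution, all its cumulants, and its correlation time are obtained in closed form. For arbitrary inelasticity, the distribution has a stretched exponential tail, whose rate is determined exactly and uniformly in $N$. In a large system, a finite relative excess of energy has a probability exponentially small in $\sqrt N$, and not in $N$. The rate function is bounded explicitly from both sides, and the bounds coincide if the Boltzmann equation has a single attractor.
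\end{abstract}

\maketitle

\section{Introduction}
\label{s1}

A sheared granular gas can reach a steady uniform shear flow (USF) state, in which viscous heating balances collisional cooling. Kinetic theory describes the average properties of this state well \cite{JR88,SGD04}. Granular systems contain relatively few particles, so fluctuations also matter. The simplest fluctuating global quantity is the total internal energy $E$.

Brey, Garc\'{\i}a de Soria, and Maynar \cite{BGM12} postulated a linear Langevin equation for $\epsilon=E/\langle E\rangle-1$, with noise terms taken from the homogeneous cooling state. They obtained $\langle\epsilon^2\rangle$ and predicted that correlations decay exponentially at the cooling rate. Their simulations supported both predictions for weak inelasticity, and the measured distribution looked Gaussian. Rheological corrections to the decay rate were added in Ref.\ \cite{BMG12}. The most complete treatment \cite{GMB15} closes the kinetic equation for the pair correlations approximately on the components of the pressure tensor, and agrees with simulations of disks at larger inelasticity. All these theories concern second moments to order $1/N$. The distribution of $E$ does not seem to have been derived for any value of the coefficient of restitution $\alpha$.

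Here the distribution is studied for the hard sphere master equation that underlies the direct simulation Monte Carlo method \cite{Kac,Bird}. Three results are proved.

(i) For any $N\geq2$ and $\alpha\to1$, the energy follows an explicit nonlinear Langevin equation, and the steady state becomes canonical. The quasi-elastic predictions of Ref.\ \cite{BGM12} are the leading large $N$ terms of this result.

(ii) For every $0<\alpha<1$ and $N\geq 2$, the tail of the distribution is $\exp(-{\rm const}\sqrt E)$. The constant is found exactly and does not depend on $\alpha$.

(iii) For every $0<\alpha<1$ and $N\to\infty$, upward deviations of $E/N$ have probabilities $\exp(-{\rm const}\sqrt N)$. The constant is bracketed by the extreme energies on the attractor of the Boltzmann equation.

Several ingredients have precedents. Diffusion equations for the energy of slowly driven systems appear in Refs.\ \cite{Ja92,BDKP11}, and Ref.\ \cite{BK12} treats a driven system coupled to a bath. An approximate distribution built on the canonical one was used for dense sheared grains in Ref.\ \cite{SH15}. Gamma laws with a fitted number of degrees of freedom were reported for randomly heated gases \cite{VPBWT06}. For the Boltzmann equation under shear, the one-particle tail was shown in Ref.\ \cite{BGP04} to be of exponential order at least one. Large deviations carried by a single term are classical for sums of independent variables \cite{Na69,SEM14}. Concentration of energy on a few particles also occurs in the elastic master equation, at a cost of order $N$ \cite{He21,BBBC22}.

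The paper is organized as follows. The model is defined in Sec.\ \ref{s2}. The Langevin equation is derived in Sec.\ \ref{s3}, and Sec.\ \ref{s4} gives the resulting distribution and time correlation function. Arbitrary inelasticity is addressed in Sec.\ \ref{s5}, and Sec.\ \ref{s6} discusses the scope of the results. The longer estimates are proved in four appendices.

\section{Master equation for the steady USF state}
\label{s2}

Consider $N\geq2$ smooth disks ($d=2$) or spheres ($d=3$) of mass $m$ and diameter $\sigma$, at number density $n$, with $0<\alpha<1$. Let $V=({\bm v}_1,\dots,{\bm v}_N)$ be their velocities relative to the flow $ay\,{\bm e}_x$, with $\sum_i{\bm v}_i=0$. The space of these states has dimension $2k$, where
\begin{equation}
k\equiv d(N-1)/2 .
\end{equation}
Between collisions $\dot v_{ix}=-av_{iy}$. A pair with relative velocity ${\bm g}={\bm v}_i-{\bm v}_j$ collides at the rate $N^{-1}n\sigma^{d-1}({\bm g}\cdot\hat{\bm\sigma})_+\,d\hat{\bm\sigma}$, and the outcome is
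\begin{equation}
{\bm v}_i'={\bm v}_i-\frac{1+\alpha}{2}({\bm g}\cdot\hat{\bm\sigma})\hat{\bm\sigma},\qquad
{\bm v}_j'={\bm v}_j+\frac{1+\alpha}{2}({\bm g}\cdot\hat{\bm\sigma})\hat{\bm\sigma}.
\end{equation}
The total rate for the pair is $g/N\ell$, with $\ell^{-1}=2n\sigma$ for disks and $\ell^{-1}=\pi n\sigma^2$ for spheres. A formal expansion of this dynamics in $1/N$ gives the Boltzmann equation and the space-integrated pair correlation equation of Ref.\ \cite{GMB15}.

Unless $a$ and $\ell$ are displayed, time is measured in units of $a^{-1}$ and velocity in units of $a\ell$. Then $E=ma^2\ell^2r^2/2$, with $r^2\equiv\sum_iv_i^2$. The generator of the dynamics is $L=S+J_\alpha$, where
\begin{equation}
SF=-\sum_iv_{iy}\frac{\partial F}{\partial v_{ix}},\qquad
J_\alpha F=\frac1N\sum_{i<j}g_{ij}\,\overline{F(V')-F(V)} .
\end{equation}
The bar denotes the average over $\hat{\bm\sigma}$ with weight proportional to $\chi_+$, where $\chi\equiv\hat{\bm g}\cdot\hat{\bm\sigma}$. Put $\delta\equiv(1-\alpha^2)^{1/2}$. A collision lowers $r^2$ by $D=\delta^2g^2\chi^2/2$, and $\overline{\chi^2}=2/(d+1)$. Therefore
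\begin{equation}
\label{bal}
Lr^2=-2\Pi-\delta^2Q,\qquad \Pi\equiv\sum_iv_{ix}v_{iy},\qquad Q\equiv\frac{1}{(d+1)N}\sum_{i<j}g_{ij}^3 .
\end{equation}
Since $|\Pi|\leq r^2/2$, it is $r(t)\leq r(0)e^{t/2}$. Zero total momentum and convexity give
\begin{equation}
\label{elem}
\sum_{i<j}g_{ij}^2=Nr^2,\qquad \frac1N\sum_jg_{ij}\geq v_i,\qquad Q\geq c\sum_iv_i^3\geq\frac{c\,r^3}{\sqrt N},
\end{equation}
and the total collision rate is at most $\sqrt N\,r$. The letters $c$ and $C$ denote positive constants that may change from line to line. They do not depend on $N$, except in the quasi-elastic analysis, where $N$ is fixed and they do not depend on $\alpha\geq1/2$.

A \emph{steady state} means an invariant probability distribution with no weight at the frozen state $V=0$. Its averages and probabilities are written $\langle\cdot\rangle$ and $\Pr$. The standard comparison rule for Markov processes \cite{MT93} will be used repeatedly:
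\begin{equation}
\label{rule}
F,G_1,G_2\geq0,\quad LF\leq G_1-G_2\quad\Longrightarrow\quad\langle G_2\rangle\leq\langle G_1\rangle .
\end{equation}
Appendix \ref{apA} shows that steady states exist, that all their moments are finite, and that
\begin{equation}
\label{apriori}
\langle w^{-1/12}\rangle\leq C,\qquad \Big\langle\sum_iv_i^3\Big\rangle\leq CN,\qquad \Pr(A\leq N/8)\leq CNe^{-N/10}.
\end{equation}
Here $w\equiv\max_i|v_{iy}|$, and $A$ is the number of particles with $|v_{iy}|>b$, for a small constant $b>0$. The first bound is uniform in $\alpha\geq1/2$. All the results below hold for every steady state, so uniqueness is not needed.

\section{Langevin equation for the internal energy}
\label{s3}

Let $N$ be fixed and $\delta\to0$. Typical velocities and the relaxation time of the energy are both of order $\delta^{-1}$. After rescaling both by $\delta$, the generator becomes
\begin{equation}
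L_\delta=\delta^{-2}J_\alpha+\delta^{-1}S .
\end{equation}
The elastic operator $J_1$ acts on each sphere of constant $r$. It is symmetric and nonpositive for the uniform average, denoted by $\langle\cdot\rangle_r$. Appendix \ref{apB} proves that every $C^1$ function of zero mean on the sphere is the image under $J_1$ of a $C^1$ function. In particular, there is a function $u$, homogeneous of degree one, with $-J_1u=\Pi$. Define the positive numbers
\begin{equation}
\gamma\equiv\langle u\Pi\rangle_1,\qquad q\equiv\langle Q\rangle_1 .
\end{equation}

Let $\varphi(r^2)$ be smooth, with compact support in $(0,\infty)$, and consider
\begin{equation}
\Phi=\varphi+\delta\varphi_1+\delta^2\varphi_2,\qquad\varphi_1=-2u\varphi',
\end{equation}
with $\varphi_2$ of class $C^1$. The terms of order $\delta^{-1}$ in $L_\delta\Phi$ cancel, because $S\varphi=-2\Pi\varphi'=-J_1\varphi_1$. The operators $J_\alpha$ and $J_1$ have the same rates, and their postcollisional states differ by $O(\delta^2r)$. Hence, uniformly in $V$,
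\begin{equation}
\label{expand}
L_\delta\Phi=4u\Pi\varphi''-2(Su)\varphi'-Q\varphi'+J_1\varphi_2+O(\delta).
\end{equation}
The coefficients $u\Pi$, $Su$, and $Q$ are continuous and homogeneous, so they can be approximated uniformly on the sphere by $C^1$ functions. Thus $\varphi_2$ can be chosen to replace each of them by its spherical average, up to an arbitrarily small error.

The average of $Su$ follows because the shear flow is incompressible in velocity space. By the divergence theorem, the integral of $Su$ over a ball equals the integral of $-u\Pi/r$ over its surface. Homogeneity then gives
\begin{equation}
\label{einstein}
\langle u\Pi\rangle_r=\gamma r^3,\qquad\langle Su\rangle_r=-(2k+1)\gamma r .
\end{equation}
The averaged generator is therefore
\begin{equation}
\label{lim}
{\mathcal L}\varphi=4\gamma r^3\varphi''+\left[2(2k+1)\gamma r-qr^3\right]\varphi' .
\end{equation}
In terms of $X=qr^2/4\gamma$ and the original units, it generates the It\^o equation
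\begin{equation}
\label{langevin}
dX=\nu_E\left(k+\tfrac12-X\right)X^{1/2}dt+(2\nu_E)^{1/2}X^{3/4}dW,
\end{equation}
where $W$ is a Wiener process and
\begin{equation}
X=\frac ET,\qquad T=\frac{2\gamma\, ma^2\ell^2}{q(1-\alpha^2)},\qquad\nu_E=2a\left[q\gamma(1-\alpha^2)\right]^{1/2}.
\end{equation}

Up to constants, $X^{1/4}$ is the radial part of a Brownian motion in $4k\geq4$ dimensions, confined by a quartic potential. It reaches neither zero nor infinity, so Eq.\ (\ref{langevin}) has a unique solution. This uniqueness and the uniform approximation of ${\mathcal L}\varphi$ by $L_\delta\Phi$ are the hypotheses of the perturbed test function theorem \cite{Ku84,EK86}. Its conclusion is that \emph{on the time scale $\nu_E^{-1}$, the process $E/T$ converges in law to the solution of Eq.\ (\ref{langevin})}, provided that its initial distribution converges to one on $(0,\infty)$.

\section{Energy distribution and time correlation function}
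\label{s4}

Appendix \ref{apB} shows that, as $\alpha\to1$, the steady moments of $X$ remain bounded and no probability accumulates at $X=0$. Since $\langle L_\delta\Phi\rangle=0$, every limit distribution solves the stationary Fokker-Planck equation associated with Eq.\ (\ref{langevin}). A solution with nonzero flux changes sign, because $\int e^XX^{-k-1/2}dX$ diverges at both ends. The only admissible solution is
\begin{equation}
\label{gamma}
p(X)=\frac{X^{k-1}e^{-X}}{\Gamma(k)} .
\end{equation}
Moreover, $\delta^2\langle L_\delta F\rangle=0$ implies that $J_1F$ has zero average in the limit, for any $C^1$ function $F$ of compact support. The limit is therefore uniform on each energy sphere. In other words, \emph{the steady $N$-particle distribution converges to the canonical one at temperature $T$}. This happens because energy diffusion and dissipation both scale as $E^{3/2}$.

The cumulants of $\epsilon$ converge to
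\begin{equation}
\label{cum}
\langle\epsilon^j\rangle_c=(j-1)!\left[\frac{2}{d(N-1)}\right]^{j-1},\qquad j\geq2 .
\end{equation}
For $j=2$ and large $N$ this is $2/Nd$, the elastic limit of the variance in Ref.\ \cite{BGM12}. The skewness is $2/\sqrt k$.

The parameters have a simple meaning. In the canonical state, the mean dissipated power divided by $\langle E\rangle$ is
\begin{equation}
\zeta_0=\nu_E\frac{\Gamma(k+3/2)}{\Gamma(k+1)}
=\frac{2\pi^{(d-1)/2}}{d\,\Gamma(d/2)}(1-\alpha^2)\,n\sigma^{d-1}\left(\frac Tm\right)^{1/2}.
\end{equation}
The second form is the usual cooling rate of a Maxwellian gas. It follows from Eq.\ (\ref{bal}), since each ${\bm g}_{ij}$ is Gaussian with variance $2T/m$ per component. Similarly, $\gamma$ is the Green-Kubo integral of the shear stress for $N$ elastic particles, and $T$ is the temperature at which viscous heating balances $\zeta_0\langle E\rangle$.

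Consider next $C_E(t)=\langle\epsilon(t)\epsilon(0)\rangle/\langle\epsilon^2\rangle$. By the moment bounds, it converges to the correlation function of the stationary solution of Eq.\ (\ref{langevin}). This diffusion is reversible, so
\begin{equation}
C_E(t)=\int e^{-\lambda t}\,\mu(d\lambda)
\end{equation}
for a probability measure $\mu$. Two moments of $\mu$ can be computed. The initial slope gives $\int\lambda\,d\mu=\nu_E\langle X^{3/2}\rangle/k=\zeta_0$. Also, the generator of Eq.\ (\ref{langevin}) maps $X^{1/2}$ to $\nu_E(k-X)/2$. Hence the correlation time $\tau_E\equiv\int_0^\infty C_E\,dt=\int\lambda^{-1}d\mu$ equals $2\langle(X-k)X^{1/2}\rangle/k\nu_E$, that is,
\begin{equation}
\label{tau}
\zeta_0\tau_E=\frac{\Gamma(k+1/2)\,\Gamma(k+3/2)}{\Gamma(k+1)^2}=1+\frac1{4k}+O(k^{-2}).
\end{equation}
Logarithmic convexity of $\Gamma$ gives $0<\zeta_0\tau_E-1\leq1/2k$. In particular, the decay is not a single exponential for any finite $N$.

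The departure from an exponential can be bounded at all times. Taylor's formula and $s^2e^{-s}\leq4/e^2$ give, for $x>0$ and $s\geq 0$,
\begin{equation}
0\leq e^{-xs}-e^{-s}+se^{-s}(x-1)\leq\frac4{e^2}\frac{(x-1)^2}{x}.
\end{equation}
Setting $x=\lambda/\zeta_0$ and $s=\zeta_0t$, and integrating over $\mu$, yields
\begin{equation}
\label{expbound}
0\leq C_E(t)-e^{-\zeta_0t}\leq\frac4{e^2}(\zeta_0\tau_E-1)<\frac1{3k}.
\end{equation}
This derives the exponential law of Ref.\ \cite{BGM12} in the quasi-elastic limit, with an explicit finite size error.

\section{Large fluctuations at arbitrary inelasticity}
\label{s5}

\subsection{Tail of the distribution}

Now let $\alpha\in(0,1)$ be fixed. \emph{For every $\xi>0$ there is a constant $M$, independent of $N$, such that for all $N\geq2$ and $s\geq M\sqrt N$,}
\begin{equation}
\label{tail}
\left|\frac1s\ln\Pr(r>s)+\kappa_N\right|\leq\xi,\qquad\kappa_N\equiv2\left(\frac{N-1}N\right)^{1/2}.
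\end{equation}
In the original units, as ${\mathcal E}/N\to\infty$ and uniformly in $N$,
\begin{equation}
\label{tailphys}
\ln\Pr(E>{\mathcal E})\sim-\frac2{a\ell}\left[\frac{2(N-1){\mathcal E}}{Nm}\right]^{1/2}.
\end{equation}

The constant has a simple origin. A fast particle gains speed at the maximal rate $\dot v=v/2$ when it moves along $\hat{\bm n}=({\bm e}_y-{\bm e}_x)/\sqrt2$. It avoids collisions with probability close to $\exp(-\int v\,dt)=e^{-2v}$. The shear turns it away from $\hat{\bm n}$, but occasional grazing collisions restore the direction. Their energy loss is of second order in the deflection, which is why $\alpha$ drops out. Appendix \ref{apC} makes this construction precise and proves that, for every $\xi>0$,
\begin{equation}
\label{lower}
\Pr\Big(\max_iv_i\geq z\Big)\geq\exp\left[-(2+\xi)z-C_\xi N^{1/3}\right],\qquad z>0 .
\end{equation}
Zero total momentum implies $r\geq2v_i/\kappa_N$, so the lower bound in Eq.\ (\ref{tail}) follows.

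For the upper bound, take $\xi$ small and $F=e^{\theta r}$, with $\theta=(1-3\xi)\kappa_N\geq1$. The shear gives $SF\leq\theta rF/2$. A collision lowers $r$ by at least $D/2r$, so
\begin{equation}
\label{psi}
-\frac{J_\alpha F}F\geq\frac1N\sum_{i<j}g_{ij}\,\psi\!\left(\frac{g_{ij}^2}r\right),\qquad
\psi(t)\equiv1-\overline{e^{-\delta^2\chi^2t/8}} .
\end{equation}
The function $\psi$ is concave and increases from $0$ to $1$. Choose $t_0$ with $\psi(t_0)=1-\xi$, so that $\psi(t)\geq(1-\xi)t/t_0$ for $t\leq t_0$. Call a pair slow if $g^2<t_0r$, and fast otherwise. Let $r\geq M_0\sqrt N$, with $M_0$ large.

If the slow pairs carry at least a fraction $\xi$ of $\sum g^2=Nr^2$, H\"older's inequality gives $\sum_{\rm slow}g^3\geq\xi^{3/2}\sqrt N\,r^3$. The sum in Eq.\ (\ref{psi}) is then at least $(1-\xi)\xi^{3/2}M_0r/t_0\geq r$.

Otherwise, let $\nu_f=N^{-1}\sum_{\rm fast}g$, and let $g_{ij}=g_{\max}$ be the largest relative speed. Then $\nu_fg_{\max}\geq(1-\xi)r^2$. Each of the other $N-2$ particles satisfies $g_{il}+g_{jl}\geq g_{\max}$, so $N\nu_f\geq(N-1)g_{\max}-2N\sqrt{t_0r}$. Combining the two inequalities,
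\begin{equation}
\nu_f\left(\nu_f+2\sqrt{t_0r}\right)\geq(1-\xi)\kappa_N^2r^2/4 .
\end{equation}
The sum in Eq.\ (\ref{psi}) is then at least $(1-\xi)\nu_f\geq(1-2\xi)\kappa_Nr/2$.

In both cases $LF\leq-\xi rF/2$. For $r<M_0\sqrt N$ it suffices that $LF\leq rF$. The rule (\ref{rule}) gives
\begin{equation}
\label{upper}
\Pr(r>s)\leq\frac2\xi\,e^{-\theta(s-M_0\sqrt N)},\qquad s\geq M_0\sqrt N ,
\end{equation}
which completes the proof of Eq.\ (\ref{tail}).

\subsection{Thermodynamic limit}

For a finite excess of energy per particle, the energy of the bulk of the gas must also be identified. The relevant equation is the Boltzmann equation, in the weak form
\begin{equation}
\label{boltz}
\frac d{dt}\int\phi\,df_t=-\int v_y\frac{\partial\phi}{\partial v_x}\,df_t+\frac12\iint g\,\overline{\phi'+\phi_*'-\phi-\phi_*}\;df_t\,df_{t*},
\end{equation}
for $C^1$ functions $\phi$ of compact support. The $f_t$ are probability measures with zero mean velocity. Call a solution \emph{permanent} if it is defined for all real $t$, its second moment is bounded, its third moment is locally integrable in time, and $\inf_t\int\min(v^2,1)\,df_t>0$. The last condition keeps it away from the frozen state. The existence of such solutions follows from Appendix \ref{apD}.

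Let $e_-$ and $e_+$ be the infimum and the supremum of $m_2=\int v^2df_t$ over all permanent solutions and all times. The energy balance gives $\dot m_2\leq m_2-\sqrt2\,\delta^2m_2^{3/2}/(d+1)$, so $e_+\leq(d+1)^2/2\delta^4$. Appendix \ref{apD} proves that \emph{for every $0<\alpha<1$ and $x>e_+$,}
\begin{equation}
\label{ldp}
-2\sqrt{x-e_-}\leq\liminf_{N\to\infty}\frac{\ln\Pr(r^2\geq Nx)}{\sqrt N}
\leq\limsup_{N\to\infty}\frac{\ln\Pr(r^2\geq Nx)}{\sqrt N}\leq-2\sqrt{x-e_+},
\end{equation}
\emph{whereas $N^{-1/2}\ln\Pr(r^2\leq Nx)\to-\infty$ for $x<e_-$.}

No assumption has been made so far. Kinetic theories of the USF take for granted that the Boltzmann dynamics has a single attractor, the steady distribution, with some temperature $T_s$. Suppose accordingly that this is the only permanent solution. Then $e_-=e_+=dT_s/ma^2\ell^2$, and this is also the limit of $\langle r^2\rangle/N$, by Eq.\ (\ref{ldp}) and the moment bound in Eq.\ (\ref{apriori}). The two bounds coincide, and for every $x>0$,
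\begin{equation}
\label{rate}
\lim_{N\to\infty}\frac{\ln\Pr(\epsilon\geq x)}{\sqrt N}=-\frac2{a\ell}\left(\frac{dT_s\,x}{m}\right)^{1/2}.
\end{equation}
The inelasticity enters only through the steady temperature.

\section{Discussion}
\label{s6}

The energy distribution of a sheared gas of inelastic hard particles has been determined in two regimes. For $\alpha\to1$, Eq.\ (\ref{langevin}) gives the complete statistics at any $N$. It is derived from the dynamics and contains the quasi-elastic variance and decay rate of Ref.\ \cite{BGM12}. For arbitrary $\alpha$, Eqs.\ (\ref{tailphys}) and (\ref{ldp}) give asymptotically exact information for the hard sphere collision kernel, with no moment truncation.

The second regime shows that the Gaussian shape seen in simulations cannot extend to finite positive values of $\epsilon$. A Gaussian of variance proportional to $1/N$ assigns them a probability $e^{-O(N)}$, while the actual one is $e^{-O(\sqrt N)}$, because a single particle can carry the excess. Downward deviations are much rarer. The limits $\alpha\to1$ and $N\to\infty$ therefore do not commute for large deviations. A heuristic comparison of the two exponents places the crossover at $\epsilon\sim[N(1-\alpha^2)]^{-1/3}$. This lies far beyond the typical fluctuations, so there is no conflict with the measurements in Refs.\ \cite{BGM12,GMB15}.

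Three limitations should be stated. No exact variance has been obtained at fixed $\alpha<1$, where the approximation of Ref.\ \cite{GMB15} remains the available estimate. The equality $e_-=e_+$ has not been proved, and it is needed for Eq.\ (\ref{rate}), though not for the other results. Finally, the master equation contains no spatial correlations. The results apply to direct Monte Carlo dynamics, while in molecular dynamics inhomogeneous fluctuations may provide other routes to large energies.

\appendix

\section{Existence and bounds for the steady state}
\label{apA}

The postcollisional relative velocity is ${\bm g}'=[(1-\alpha){\bm g}+(1+\alpha)g\hat{\bm\omega}]/2$, where $\hat{\bm\omega}=\hat{\bm g}-2\chi\hat{\bm\sigma}$. For $d=2,3$, the vector $\hat{\bm\omega}$ has a bounded density on the unit sphere. Also, $g_y'$ vanishes at a value of $\hat\omega_y$ with $|\hat\omega_y|\leq(1-\alpha)/(1+\alpha)<1$. Hence, with respect to $\hat{\bm\sigma}$,
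\begin{equation}
\label{ball}
{\rm Prob}(|g_y'|\leq s)\leq Cs/g,\qquad{\rm Prob}(|v_{iy}'|\leq s)\leq C(s/g)^{1/2},
\end{equation}
uniformly for $\alpha$ bounded away from zero.

Define
\begin{equation}
U({\bm v})=|v_y|^{-3/4}\left[2+\arctan(v_x/v_y)\right],\qquad\Lambda=\Big(\min_iU({\bm v}_i)-1\Big)_+ .
\end{equation}
The bracket lies between $0.4$ and $4$, and $SU\leq-|v_y|^{-3/4}v_y^2/v^2$. Let particle $i$ attain the minimum. Collisions not involving $i$ cannot increase $\Lambda$. After any collision, $\Lambda'\leq(7|g_y'|^{-3/4}-1)_+$, so Eq.\ (\ref{ball}) gives $g\,\overline{\Lambda'}\leq C$. The gain term due to the collisions of $i$ is thus at most $C$. By Eq.\ (\ref{elem}), the loss term is at least $v_i\Lambda$.

If $U({\bm v}_i)\geq2$, then $\Lambda\geq|v_{iy}|^{-3/4}/5$. If $U({\bm v}_i)<2$, then $w$ is bounded from below. Using
\begin{equation}
\label{amgm}
v_y^2/v^2+v\geq|v_y|^{2/3}
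\end{equation}
in the first case, it follows in both that
\begin{equation}
\label{lyap}
L\Lambda\leq C-w^{-1/12}/5 .
\end{equation}

From any $V\neq0$, the first collision makes $w>0$ almost surely, and $w$ remains positive. By Eqs.\ (\ref{bal}) and (\ref{lyap}), the time averages of the process are tight on $\{w>0\}$. The rates and the collision rule are continuous, so any limit point of these averages is a steady state. For $j\geq2$ it is $Lr^j\leq jr^j/2-cr^{j+1}/\sqrt N$, so all moments are finite. The rule (\ref{rule}) applied to $\Lambda$ gives the first bound in Eq.\ (\ref{apriori}). Applied to $r^2$, it gives $\delta^2\langle Q\rangle\leq\langle r^2\rangle$. With Eq.\ (\ref{elem}), this yields $\langle r^2\rangle\leq CN$ and the second bound.

For the third bound, call a particle active if $|v_y|>b$. This property is unchanged between collisions. Set
\begin{equation}
F=\exp\Big\{-\sum_{\rm active}\Big[1-\frac1{100}\arctan\frac{v_{ix}}{v_{iy}}\Big]\Big\}.
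\end{equation}
Each bracket lies in $[0.98,1.02]$. Suppose that $A\leq N/4$. Let $B=\sum_{\rm active}v_i$, and let $G$ be the total rate of collisions between active and inactive particles. The mean velocity of the inactive particles has modulus at most $B/(N-A)$, so convexity gives $G\geq(N-2A)B/N\geq B/2$. The rate of collisions between two active particles is at most $AB/N\leq G/2$.

A collision of two inactive particles does not increase $F$. If both partners end up active, a mixed collision multiplies $F$ by less than $1/2$, and a collision of two active particles multiplies it by less than $1.1$. All remaining collisions multiply $F$ by less than $8$. By Eq.\ (\ref{ball}) and the Schwarz inequality, their total rate is at most $C(bAG)^{1/2}$. Therefore,
\begin{equation}
\frac{LF}F\leq-\sum_{\rm active}\frac{v_{iy}^2}{100v_i^2}-\frac G4+CbA
\leq-A\left(\frac{b^{2/3}}{100}-Cb\right)\leq-cA
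\end{equation}
for small $b$, where Eq.\ (\ref{amgm}) has been used. For $A>N/4$ it is $LF\leq8\sqrt N\,re^{-0.245N}$. Since $F\geq e^{-0.128N}$ when $A\leq N/8$, the rule (\ref{rule}) gives $\Pr(1\leq A\leq N/8)\leq CNe^{-N/10}$.

Finally, consider $\Lambda{\bf 1}_{A=0}$. Its image under $L$ is at most $-1$ when $A=0$, by Eq.\ (\ref{lyap}) with $b$ small. It is at most $C$ when $A=1$ or $2$, since only collisions involving a given active particle contribute. It vanishes when $A\geq3$. Hence $\Pr(A=0)\leq C\Pr(1\leq A\leq2)$, which completes Eq.\ (\ref{apriori}).

\section{Details of the quasi-elastic limit}
\label{apB}

\subsection{Inversion of the elastic collision operator}

An elastic collision is an orthogonal reflection of $V$, with a rate proportional to $|{\bm g}\cdot\hat{\bm\sigma}|$. The difference $F(V')-F(V)$ vanishes where this rate does. Hence $J_1$ is a bounded operator on the $C^1$ functions of the unit sphere.

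Two reflections for the same pair rotate ${\bm g}_{ij}$ by an arbitrary angle in a chosen coordinate plane. Combine the two velocity components of that plane into a vector $z\in\mathbb C^N$, with $\sum_lz_l=0$. The generators of the rotations are ${\rm i}P_{ij}$, where $P_{ij}$ is the projector on $e_i-e_j$. These projectors span the real symmetric matrices on the zero-sum hyperplane, and their commutators span the antisymmetric ones. They thus generate the Lie algebra of $U(N-1)$, which moves any $z\neq0$ in all directions orthogonal to $z$. A vector orthogonal to all these directions, for all coordinate planes, is proportional to $V$. So the generators and their brackets span the tangent space of the sphere at every point.

By the Chow-Rashevskii and orbit theorems \cite{Ju97}, the reflections then act transitively. Moreover, for each $V$ there is a sequence of pairs for which the final state is somewhere a submersive function of the vectors $\hat{\bm\sigma}$. Steps with ${\bm g}\equiv0$ have no effect and can be deleted. By analyticity, the submersion point can then be chosen so that all the rates are positive.

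Let ${\mathcal K}=1+J_1/\nu_0$, where $\nu_0$ is twice the maximal collision rate. This is a Markov operator, and
\begin{equation}
{\mathcal K}^jF(V)=\int d{\sf s}\;p(V,{\sf s})\,F(O_{\sf s}V).
\end{equation}
Here ${\sf s}$ is a list of $j$ collisions or idle steps, $O_{\sf s}$ is orthogonal, and $p$ is Lipschitz in $V$. By compactness, and by adding idle steps, a single $j$ provides submersion points with $p>0$ for all $V$. A partition of unity gives a smooth weight $0\leq p_1\leq p$, supported at such points, with $\int p_1\,d{\sf s}\geq p_0>0$. The part of ${\mathcal K}^j$ with weight $p_1$ has a smooth kernel. The rest has mass at most $1-p_0$. Therefore
\begin{equation}
\|\nabla{\mathcal K}^jF\|_\infty\leq(1-p_0)\|\nabla F\|_\infty+C\|F\|_\infty .
\end{equation}
By Hennion's theorem \cite{He93}, this inequality and the compact embedding of $C^1$ in $C^0$ imply that the essential spectral radius of ${\mathcal K}$ on $C^1$ is less than one. Thus $J_1$ is a Fredholm operator of index zero. If $J_1F=0$, then $\langle FJ_1F\rangle_1=0$, so $F$ is invariant under all reflections and is constant. The range of $J_1$ therefore has codimension one, and it consists of the functions of zero mean.

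\subsection{Bounds on the steady state that are uniform in $\alpha$}

In the rescaled variables of Sec.\ \ref{s3}, and for $j\geq3$, the cancellation leading to Eq.\ (\ref{expand}) gives
\begin{equation}
L_\delta\left(r^j-j\delta ur^{j-2}\right)\leq-cr^{j+1}+C\delta r^j+Cr^{j-1}.
\end{equation}
The left side has zero average, so all moments of $X$ are bounded uniformly in $\delta$.

To exclude accumulation at $X=0$, return to the unscaled variables and take
\begin{equation}
\Psi=r^{-1/2}+\Psi_1+\Psi_2,\qquad\Psi_1=ur^{-5/2}/2 .
\end{equation}
Then $Sr^{-1/2}+J_1\Psi_1=0$, and Eq.\ (\ref{einstein}) gives $\langle S\Psi_1\rangle_r=-\gamma(k-3/4)r^{-3/2}$. This is negative, since $k\geq1$. Choose $\Psi_2$ of class $C^1$ and homogeneous of degree $-5/2$, such that $S\Psi_1+J_1\Psi_2\leq-cr^{-3/2}$. For $K$ large, $\Psi$ is within a factor of two of $r^{-1/2}$ when $r\geq K/2$, and
\begin{equation}
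\label{trans}
L\Psi\leq-cr^{-3/2}+C\delta^2r^{1/2},\qquad r\geq K .
\end{equation}

Let $\Psi_0=(8K)^{-1/2}$. Define $\tilde\Psi=\min(\Psi,\Psi_0)$ for $r\geq K$, and $\tilde\Psi=\Psi_0$ otherwise. Where $\tilde\Psi=\Psi_0$, it is $L\tilde\Psi\leq0$. Elsewhere $\tilde\Psi$ obeys Eq.\ (\ref{trans}), and this region contains $r\geq K_1\equiv64K$. Hence
\begin{equation}
\big\langle r^{-3/2}{\bf 1}_{r\geq K_1}\big\rangle\leq C\delta^2\langle r^{1/2}\rangle\leq C\delta^{3/2}.
\end{equation}
It follows that $\Pr(K_1\leq r\leq s/\delta)\leq Cs^{3/2}$, and that $\Pr(K_1\leq r\leq K_2)\to0$ for each fixed $K_2$.

A state with $r\leq K_1$ and $w\geq w_0$ is carried into such a shell by a collisionless flight of duration $2K_1/w_0$. The probability of this flight is bounded from below independently of $\delta$. By stationarity, $\Pr(r\leq K_1,w\geq w_0)\to0$. Since $\Pr(w<w_0)\leq Cw_0^{1/12}$ by Eq.\ (\ref{apriori}), it is $\Pr(r\leq K_1)\to0$. Thus $\limsup_{\delta\to0}\Pr(\delta r\leq s)\leq Cs^{3/2}$, as required.

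\section{Acceleration of a single particle}
\label{apC}

To prove Eq.\ (\ref{lower}), tag a particle and call its velocity ${\bm v}$. Let $\tilde{\bm v}_j$ be the velocities of the others relative to their own center of mass, and let $\rho^2=N^{-1}\sum_j\tilde v_j^2$. The relative velocities are $N{\bm v}/(N-1)-\tilde{\bm v}_j$. So the tagged particle collides at a rate of at most $v+\rho$, with the outcome
\begin{equation}
\label{kick}
{\bm v}'={\bm v}-\beta({\bm v}\cdot\hat{\bm\sigma})\hat{\bm\sigma}+O(\tilde v_j),\qquad\beta=\frac{(1+\alpha)N}{2(N-1)}\in[1/2,2].
\end{equation}
Consider the auxiliary dynamics in which its collisions are switched off. Equations (\ref{bal}) and (\ref{elem}), applied to the other particles, give $L\rho\leq\rho/2-c\rho^2$. For $t\leq1$, the mean of $\rho(t)$ is therefore at most $C\min\{\rho(0),1/t\}$, and the mean of $\int_0^1\rho\,dt$ is at most $C\rho(0)^{1/2}$.

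Fix a small $\tau>0$. Below, the constants $c$ and $C$ may depend on $\tau$, but those implicit in $O(\cdot)$ do not. Let $\vartheta$ be the angle between ${\bm v}$ and $\hat{\bm n}$. During a flight, $\vartheta$ changes at a rate of at most one, and $d\ln v/dt=1/2-O(\vartheta^2)$. When $\tilde{\bm v}_j=0$, a collision with small $\chi$ turns ${\bm v}$ by the angle $\beta\chi+O(\chi^3)$, in a plane selected by $\hat{\bm\sigma}$. It changes $\ln v$ by $O(\chi^2)$. Hence there is a set of vectors $\hat{\bm\sigma}$, of probability at least $c$, for which
\begin{equation}
\label{steer}
\vartheta'\leq\max(\tau,\vartheta-3\tau),\qquad\ln(v'/v)=O(\tau^2).
\end{equation}
By continuity, this remains true for $\tilde v_j\leq2K$, with any given $K$, when $v$ exceeds a constant $s_0(\tau,K)$.

Define a \emph{step} as a flight of the tagged particle of duration $t\in[\tau,\tau+\tau^2]$, ended by a collision of this kind, with $\rho\leq K$ just before it. Suppose that the step starts with speed $s\geq2s_0$ and $\rho\leq Cs$. Choose $K=K(\tau)$ large, independently of the initial $\rho$. For each allowed $t$, the auxiliary dynamics has $\rho(t)\leq K$ and $\int_0^t\rho\,dt'\leq C\sqrt s$ with probability at least $1/2$. In that case at least $N/4$ partners have $\tilde v_j\leq2K$. Multiplying the survival factor by the rate of suitable collisions, and integrating over $t$, shows that the step has probability at least
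\begin{equation}
\label{step}
c\,\exp\left\{-\tau s\,[1+O(\tau)]-C\sqrt s\right\}.
\end{equation}
After the step it is again $\rho\leq Cv$, and $\vartheta$ has been replaced by at most $\max(\tau,\vartheta-\tau)$.

By Eq.\ (\ref{apriori}), with probability at least $1/2$ the steady state has $w\geq c$, $r^2\leq CN$, and $\max_iv_i\leq CN^{1/3}$. Tag the particle with the largest $|v_y|$, and proceed in three stages.

(a) If its speed is below $s_1$, a large fixed multiple of $s_0$, let it fly until the speed reaches $s_1$. This takes a bounded time and has probability at least $c$.

(b) Perform $\lceil\pi/\tau\rceil$ steps, after which $\vartheta\leq\tau$. They change $\ln v$ by $O(1)$ in total, so the speed stays above $2s_0$. Their probability is at least $\exp(-CN^{1/3})$.

(c) Continue until $v\geq z+1$. Each step now multiplies the speed by $\exp[\tau/2+O(\tau^2)]$. The initial speeds of these steps are below $z+1$, so they add up to at most $[2+O(\tau)](z+1)/\tau$. Their square roots add up to at most $C\sqrt{z+1}$, and there are at most $C\ln(z+2)$ steps.

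By the Markov property and Eq.\ (\ref{step}), the three stages have probability at least $\exp\{-[2+O(\tau)]z-CN^{1/3}\}$. They last at most $C\ln(z+2)$, and the final speed $s$ is at most $C(z+N^{1/3})$. With probability at least $c$, the particle then flies for a further time $1/s$, during which $v\geq z$. By stationarity, $\Pr(\max_iv_i\geq z)$ is the mean fraction of time spent in that event. The additional polynomial factors can be absorbed in the exponent, and Eq.\ (\ref{lower}) follows for small $\tau$.

\section{The limit of a large number of particles}
\label{apD}

The energy is split into a bulk part and a part carried by fast particles. For $R>0$, write
\begin{equation}
\label{split}
r^2=\sum_i\frac{R^2v_i^2}{v_i^2+R^2}+Y,\qquad Y=\sum_iH(v_i^2),\qquad H(s)=\frac{s^2}{s+R^2}.
\end{equation}

\subsection{The bulk}

Let $\mu_t$ be the empirical velocity distribution of the stationary process. Fix a large $M$. For an integer $j$, impose the following conditions on the interval $|t|\leq j$.

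(a) $r^2\leq MN$ throughout. Since $r^2$ grows at most by a factor $e$ per unit time, Eq.\ (\ref{upper}) shows that this fails with probability at most $Cj\exp(-\sqrt{MN}/2)$.

(b) $A>N/8$ at all multiples of $2^{-j}$. By Eq.\ (\ref{apriori}), the probability of failure is exponentially small in $N$.

(c) The time-integrated form of Eq.\ (\ref{boltz}) holds for $\mu_t$ within $1/j$, for the first $j$ members of a countable dense set of test functions. The error is a martingale with jumps $O(1/N)$, which occur at a rate of at most $N\sqrt M$ while (a) holds. By the exponential martingale inequality, the probability that (a) holds and (c) fails is exponentially small in $N$.

(d) For each integer $1\leq t_1\leq j$,
\begin{equation}
\tilde I\equiv\int_{-t_1}^{t_1}dt\,\frac1N\sum_{i<l}g_{il}\,\overline{\min(D,N^{1/4})}\leq2N\left[(1+2t_1)M+1\right].
\end{equation}
To estimate the failure of (d), let $I$ be the sum of $\min(D,N^{1/4})$ over the collisions that actually occur. Under (a), the energy balance gives $I\leq(1+2t_1)MN$. The quantity $\tilde I$ is the compensator of $I$. Since $1-e^{-s}\geq s/2$ for $0\leq s\leq1$, the mean of $\exp[N^{-1/4}(\tilde I/2-I)]$ is at most one. So (a) holds and (d) fails with probability at most $j\exp(-N^{3/4})$.

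Let $j=j(N)$ grow slowly enough, and call the resulting event ${\mathcal G}_N$. For large $N$,
\begin{equation}
\label{good}
\Pr({\mathcal G}_N^c)\leq\exp(-\sqrt{MN}/3).
\end{equation}
Take any sequence of trajectories in ${\mathcal G}_N$. By (a), (c), and the Arzel\`a-Ascoli theorem, along a subsequence $\mu_t$ converges weakly to some $f_t$ for all $t$. The collision term in Eq.\ (\ref{boltz}) grows only linearly with the velocities. By (a), $f_t$ therefore solves that equation, with zero mean velocity and second moment at most $M$. By (d) and Fatou's lemma, its third moment is locally integrable. By (b), $f_t(|v_y|\geq b)\geq1/8$. Thus $f_t$ is permanent.

Consequently, for fixed $R$ and $\xi>0$, and for large $N$, on ${\mathcal G}_N$ at $t=0$,
\begin{equation}
\label{bulk}
\frac1N\sum_i\frac{R^2v_i^2}{v_i^2+R^2}\leq e_++\xi,\qquad\frac1N\sum_i\min(v_i^2,\sqrt N)\geq e_--\xi .
\end{equation}
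The second inequality uses the lower semicontinuity of the second moment. Since $M$ is arbitrary, it proves the statement for $x<e_-$. It also shows that, on ${\mathcal G}_N$, one particle with $v^2\geq N(x-e_-+2\xi)$ is enough to make $r^2\geq Nx$. Equations (\ref{lower}) and (\ref{good}), with $M$ large, give the lower bound in Eq.\ (\ref{ldp}).

\subsection{The fast particles}

Fix $\theta\in(1,2)$, and then a small $\xi$. Define
\begin{equation}
F=e^{\theta Z},\qquad Z=(Y+\xi N)^{1/2},\qquad\lambda=\frac\theta{2Z}\leq(\xi N)^{-1/2}.
\end{equation}
Everywhere, $LF$ is at most $e^{\theta(r+\sqrt N)}$ times a polynomial in $r$ and $N$. Equation (\ref{upper}) holds for large $N$ with an exponent between $\theta$ and $2$. So $M$ can be chosen, independently of $R$, such that the region $r^2>MN$ contributes at most one to $\langle(LF)_+\rangle$. From now on let $r^2\leq MN$. By concavity of the square root,
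\begin{equation}
\label{LF}
\frac{LF}F\leq\lambda SY+\frac1N\sum_{i<j}g_{ij}\,\overline{e^{\lambda\Delta Y}-1}.
\end{equation}

Write $h_i=H(v_i^2)$ and $\omega_i=h_i/v_i^2$. Then $H'(v_i^2)\leq\min(1,2\omega_i)$ and $SY\leq\sum_iv_i^2H'(v_i^2)$. Consider a collision with $v_i\geq v_j$, and put $s=v_i^2+v_j^2$. Since $H$ is convex and $H(0)=0$, the two outgoing particles contribute at most $H(s-D)\leq H(s)-D\omega_i$ to $Y$. Also $H(s)-h_i\leq v_j^2H'(2v_i^2)\leq4\omega_iv_j^2$. Hence
\begin{equation}
\Delta Y\leq\omega_i(4v_j^2-D),\qquad\Delta Y\leq2R^2,
\end{equation}
where the second inequality follows from Eq.\ (\ref{split}).

For large $N$, every pair therefore satisfies $e^{\lambda\Delta Y}-1\leq8\lambda\omega_iv_j^2$. If $v_j\leq K_0\equiv(M/\xi)^{1/2}$, the term $1-e^{-\lambda\omega_iD}$ can be subtracted from this bound. At least $(1-\xi)N$ particles have $v_j\leq K_0$. For them $g_{ij}\geq(1-\xi)v_i$ whenever $v_i\geq K$, with $K\geq K_0/\xi$. Assigning each pair to its faster member gives $LF/F\leq\sum_iT_i$, where
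\begin{equation}
T_i=\lambda v_i^2H'(v_i^2)+16M\lambda\omega_iv_i-{\bf 1}_{v_i\geq K}(1-\xi)^2v_i\,\psi(\lambda h_i),
\end{equation}
and $\psi$ is the function in Eq.\ (\ref{psi}). With $\psi(t_0)=1-\xi$ as before, there are three cases.

(1) If $v_i<K$, then $\omega_i\leq K^2/R^2$. So $T_i+\lambda h_i\leq C\lambda/R^2$, with $C$ depending on $K$ and $M$.

(2) If $v_i\geq K$ and $\lambda h_i\leq t_0$, then $T_i\leq\lambda h_i[2+16M/K-(1-\xi)^3K/t_0]$. This is at most $-\lambda h_i$ when $K$ is large.

(3) If $\lambda h_i>t_0$, then $h_i\geq t_0\sqrt{\xi N}$. For large $N$ this implies $v_i\geq K$, $\omega_i\geq1-\xi$, and $v_i\leq Z/\sqrt{1-\xi}$. Thus
\begin{equation}
T_i\leq v_i\left[\frac\theta{2\sqrt{1-\xi}}+16M\lambda-(1-\xi)^3\right]\leq-cv_i\leq-c\lambda h_i .
\end{equation}
Here $\theta<2$, the smallness of $\xi$, and $h_i\leq v_iZ$ have been used.

Summing over the particles, $LF/F\leq\lambda(-cY+CN/R^2)$, with $c$ and $C$ independent of $R$. Choose $R$ such that $C/R^2\leq c\xi/2$. For large $N$, it is then $LF\leq-F$ when $Y\geq\xi N$, and $LF\leq C\sqrt Ne^{\theta\sqrt{2\xi N}}$ otherwise. The rule (\ref{rule}) gives, for $x'\geq\xi$,
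\begin{equation}
\Pr(Y\geq Nx',\ r^2\leq MN)\leq C\sqrt N\exp\left[-\theta\sqrt N\left(\sqrt{x'}-\sqrt{2\xi}\right)\right].
\end{equation}
On ${\mathcal G}_N$, Eqs.\ (\ref{split}) and (\ref{bulk}) show that $r^2\geq Nx$ implies $Y\geq N(x-e_+-\xi)$. Take $M$ large enough that the probability in Eq.\ (\ref{good}) is negligible. Letting $N\to\infty$, then $\xi\to0$, and finally $\theta\to2$ proves the upper bound in Eq.\ (\ref{ldp}).

\end{document}
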